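\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Intermediate orthogonal Ricci curvature]{The generalized Frankel theorem for intermediate orthogonal Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study K\"ahler metrics for which the sum of the $k$ smallest orthogonal bisectional curvatures in every direction is nonnegative. The case $k=1$ is the setting of the theorems of Mok and Gu--Zhang, and $k=n-1$ is nonnegative orthogonal Ricci curvature. We prove that a locally irreducible metric of this kind on a projective $n$-fold is Hermitian symmetric as soon as there is a rational curve of anticanonical degree at most $n-k$. The proof does not use the Ricci flow. The bound is sharp on every nonsymmetric K\"ahler C-space with $b_2=1$, and there the extremal metrics are exactly the K\"ahler--Einstein ones. For $k=2$ we obtain a classification: a Fano manifold of dimension at least six carries such a metric if and only if it is a Hermitian symmetric space. We also determine which K\"ahler C-spaces admit positive orthogonal Ricci curvature.
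\end{abstract}

\maketitle

\section{Introduction}

The orthogonal Ricci curvature of a K\"ahler manifold $(M^n,g)$ is given on unit $(1,0)$ vectors by $Ric^\perp(X)=Ric(X,\overline X)-R_{X\overline XX\overline X}$. It was studied in \cite{NZ}. Ni, Wang and Zheng \cite{NWZ} then showed that $Ric^\perp>0$ holds on the classical K\"ahler C-spaces with $b_2=1$ and $n\ge2$, and on many non-homogeneous manifolds. They also proved that it forces rational curves to have anticanonical degree at least three, and classified the threefolds satisfying it.

In the background is the generalized Frankel theorem of Mok \cite{Mok}, extended to orthogonal bisectional curvature by Gu and Zhang \cite{GZ}. It says that a simply connected irreducible compact K\"ahler manifold with nonnegative curvature in either sense is biholomorphic to $\PP^n$ or isometric to a Hermitian symmetric space. Every other C-space therefore has some negative bisectional curvature. Several weaker conditions have been proposed to accommodate these spaces \cite{WYZ,CT,Ni}. Two questions arise: how much negativity does Mok's theorem tolerate, and how much does a C-space need?

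We answer both in terms of the following scale. For $1\le k\le n-1$ and orthonormal $(1,0)$ vectors $X,e_1,\dots,e_k$, put
$$Ric_k^\perp(X;e_1,\dots,e_k)=\sum_{a=1}^kR_{X\overline Xe_a\overline e_a}.$$
We write $Ric_k^\perp\ge0$ (or $>0$) if this holds for all such vectors. By averaging, the condition weakens as $k$ grows. For $k=1$ it concerns the orthogonal bisectional curvature, and $Ric^\perp_{n-1}=Ric^\perp$. The \emph{degree} of a rational curve $C$ will mean $-K_M\cdot C$. The least such degree is the pseudo index $i(M)$.

\begin{theorem}\label{thm:main}
Let $g$ be a K\"ahler metric on a projective manifold $M^n$, and let $1\le k\le n-1$.
\begin{enumerate}
\item If $Ric_k^\perp>0$, then every rational curve has degree at least $n+2-k$.
\item Suppose that $Ric_k^\perp\ge0$ and $g$ is locally irreducible. Then either $(M,g)$ is an irreducible compact Hermitian symmetric space of rank at least two, or every rational curve has degree at least $n+1-k$. For $k=1$ the last bound improves to $n+1$.
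\end{enumerate}
\end{theorem}

Part (1) for $k=n-1$ is the bound of \cite{NWZ}. Part (2) for $k=1$, together with \cite{CMSB}, gives the theorems of Mok and Gu--Zhang for Fano manifolds. Our proof follows Mok's plan: show that the holonomy group preserves the tangent directions of rational curves of low degree, and apply the theorem of Berger and Simons. In \cite{Mok}, as in the later proofs \cite{Gu,GZ}, the holonomy is controlled through the K\"ahler--Ricci flow, which preserves the curvature condition. We know of no such property for general $k$, and we obtain the invariance directly from the deformations of the curves.

For $k=2$ the hypothesis on rational curves can be removed, and the conclusion of Mok's theorem survives.

\begin{theorem}\label{thm:two}
A Fano manifold $M^n$ with $n\ge6$ admits a K\"ahler metric with $Ric_2^\perp\ge0$ if and only if it is biholomorphic to a compact Hermitian symmetric space. Unless $M$ is the quadric $\QQ^n$, each de Rham factor of such a metric is either biholomorphic to a projective space or isometric to a Hermitian symmetric space.
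\end{theorem}

Some restriction on $n$ is necessary, since the flag threefold has $Ric_2^\perp\ge 0$ by the next theorem. We leave $n=4,5$ open. The algebraic analogues of $2$-positivity, ampleness and nefness of $\bigwedge^2T_M$, were treated by Cho--Sato \cite{CS} and Watanabe \cite{Wa}. In the nef case the classification is reduced in \cite{Wa} to the Campana--Peternell conjecture, which we do not assume.

Next we show that Theorem \ref{thm:main} is sharp, and that the C-spaces lie exactly at its threshold.

\begin{theorem}\label{thm:C}
Let $M^n$, $n\ge2$, be a K\"ahler C-space with pseudo index $i$. Its K\"ahler--Einstein metric with $Ric=g$ satisfies
$$Ric_k^\perp\ \ge\ 1-\frac{n+1-k}{i}.$$
Consequently:
\begin{enumerate}
\item $M$ admits a K\"ahler metric with $Ric_k^\perp>0$ if and only if $k\ge n+2-i$. In particular, it admits one with $Ric^\perp>0$ if and only if it is not a $\PP^1$-bundle.
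\item If $M$ is neither a product nor a Hermitian symmetric space, then it admits a K\"ahler metric with $Ric_k^\perp\ge0$ if and only if $k\ge n+1-i$.
\end{enumerate}
\end{theorem}

Part (1) answers the question in \cite{NWZ} of which C-spaces have $Ric^\perp>0$, and covers the exceptional spaces left open there. Earlier results on C-spaces proceed by computation, type by type \cite{CT,NWZ,Ni,JZ}.

The threshold itself is rigid. If $M$ is covered by a family of rational curves of degree $i(M)$, the closure $\cC_x\subset\PP(T_xM)$ of their tangent directions at a general point $x$ is called the variety of minimal rational tangents. Points count as linear spaces in the next statement.

\begin{theorem}\label{thm:eq}
Let $M^n$ be a Fano manifold with $b_2=1$ and pseudo index $i$. Suppose that it is covered by an irreducible family of rational curves of degree $i$ for which no component of $\cC_x$ is linear. Then every K\"ahler metric on $M$ with $Ric^\perp_{n+1-i}\ge0$ is Einstein, and the curves of the family are totally geodesic.
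\end{theorem}

\begin{corollary}\label{cor:rigid}
On a K\"ahler C-space with $b_2=1$ other than $\PP^n$, the K\"ahler metrics with $Ric^\perp_{n+1-i}\ge0$ are exactly the K\"ahler--Einstein metrics. In particular they are unique up to scaling and automorphisms.
\end{corollary}

This extends Mok's rigidity theorem for K\"ahler metrics on Hermitian symmetric spaces \cite{Mok87} to all these C-spaces. It also weakens the hypothesis in the symmetric case. On the Grassmannian of $r$-planes in $\CC^{2r}$, $r\ge2$, the sum of any $(r-1)^2$ of the $r^2-1$ orthogonal bisectional curvatures being nonnegative already forces the metric to be symmetric. With one more term in the sum, the condition holds on an open set of metrics.

We do not prove that the manifolds in Theorem \ref{thm:eq} are always homogeneous.

\begin{question}
Is a manifold carrying a metric as in Theorem \ref{thm:eq} necessarily a K\"ahler C-space?
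\end{question}

A positive answer would characterize the C-spaces with $b_2=1$ by the curvature of a K\"ahler metric. Section 5 gives a positive answer when $i=n-1$ and $n\ge6$.

\section{K\"ahler C-spaces}

We write $T$ and $\Omega$ for the holomorphic tangent and cotangent bundles. The Hermitian product $\langle\,,\rangle$ is conjugate linear in its second argument, and $R_{X\overline YZ\overline W}=\langle R(X,\overline Y)Z,W\rangle$. The Fubini--Study metric is normalized by $R_{X\overline XY\overline Y}=|X|^2|Y|^2+|\langle X,Y\rangle|^2$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use the classical realization of the Einstein metric by projective embeddings (see \cite{Ta}). Write $M=G/P$. Let $L_j$ be the fundamental line bundles and $C_j$ the Schubert curves, so that $L_j\cdot C_l=\delta_{jl}$. Write $-K_M=\sum m_jL_j$. The $L_j$ are globally generated, so $i=\min m_j$.

Let $\varphi_j:M\to\PP^{N_j}$ be the map given by $L_j$. Let $\eta_j$ be the Fubini--Study form invariant under a maximal compact subgroup of $G$. Then $\omega=\sum m_j\varphi_j^*\eta_j$ is an invariant K\"ahler form in $2\pi c_1(M)$. It differs from its Ricci form by $\sqrt{-1}\partial\overline\partial$ of an invariant function, so $Ric=g$.

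Thus $M$ is a K\"ahler submanifold of $\prod_j(\PP^{N_j},m_j\eta_j)$. For unit vectors $X,Y$ with components $X_j,Y_j$, the Gauss equation gives
$$R_{X\overline XY\overline Y}\le\sum_j\frac{|X_j|^2|Y_j|^2+|\langle X_j,Y_j\rangle|^2}{m_j}\le\frac1i\Big(1+\sum_j|\langle X_j,Y\rangle|^2\Big).$$
Sum this over an orthonormal basis $Y$ of the $(n-k)$-dimensional space $\{e_1,\dots,e_k\}^\perp$. By Bessel's inequality the result is at most $(n-k+1)/i$. Subtracting from $Ric(X,\overline X)=1$ gives the estimate.

The necessity in (1) and (2) is Theorem \ref{thm:main}, proved in the next section. In (2), note that every K\"ahler metric on $M$ is irreducible, by the de Rham theorem.

Finally, all rational curves on $M$ are free, so $i\ge2$. If $i=2$, the curves of degree two have trivial normal bundle. The universal family over a component of their parameter space is then \'etale over the simply connected manifold $M$, so $M$ is a $\PP^1$-bundle. Conversely, the fibers of a $\PP^1$-bundle have degree two.
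\end{proof}

\section{Rational curves and holonomy}

Let $f:\PP^1\to M$ be nonconstant. Let $T_f\subset f^*T$ be the line subbundle generically spanned by $f'$. It has degree $2+b$ with $b\ge0$. Write
$$N_f=f^*T/T_f=\OO(a_1)\oplus\dots\oplus\OO(a_{n-1}),\qquad a_1\le\dots\le a_{n-1}.$$
The degree of $f$ is $2+b+\sum a_j$. Put $V_f=H^0(\PP^1,f^*\Omega)$. Its elements annihilate $f'$, so $V_f=H^0(\PP^1,N_f^*)$.

If $f$ is free, that is, if $f^*T$ is nef, let $T^+\subset f^*T$ be the sum of the positive summands. Its annihilator is the trivial subbundle of $f^*\Omega$ spanned by $V_f$.

\begin{lemma}\label{lem:curve}
Suppose that $Ric_k^\perp\ge0$.
\begin{enumerate}
\item We have $a_1+\dots+a_k\ge0$, with strict inequality if $Ric_k^\perp>0$.
\item If $f$ is free and $W\subset V_f$ has dimension $k$, then the subbundle spanned by $W$ is parallel. For a basis $\xi_1,\dots,\xi_k$ of $W$, the section $\xi_1\wedge\dots\wedge\xi_k$ is parallel.
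\item If $f$ is free, and either $\dim V_f>k$ or $k=1$, then every element of $V_f$ is parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal W\subset N_f^*\subset f^*\Omega$ be a subbundle of rank $k$, with second fundamental form $\sigma$ in $f^*\Omega$. The metric duals $e_a$ of a unitary frame of $\mathcal W$ are orthogonal to $f'$. The curvature of $\det\mathcal W$ in a local coordinate $z$ is therefore
$$-\sum_aR_{f'\overline{f'}e_a\overline e_a}-|\sigma(\partial_z)|^2\le0.$$
Taking $\mathcal W=\OO(-a_1)\oplus\dots\oplus\OO(-a_k)$ gives (1).

If $\mathcal W$ is trivial, both terms vanish. So $\mathcal W$ is parallel, and $\log|\xi_1\wedge\dots\wedge\xi_k|$ is harmonic, hence constant. This gives (2), and also (3) for $k=1$.

If $\dim V_f>k$, then (2) shows that $\nabla_z\xi=B(z)\xi$ on $V_f$, where $B(z)$ preserves every $k$-dimensional subspace and has trace zero on it. Hence $B(z)$ is a scalar, and this scalar is zero.
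\end{proof}

Let $H$ be an irreducible component of $\operatorname{Hom}(\PP^1,M)$ whose general member is free and nonconstant. Define $\tau:H\to T$ by $\tau(f)=f'(0)$. Let $Z$ be the Zariski closure of its image in the total space of $T$. This is an irreducible cone dominating $M$.

At a free $f$, the tangent space of $H$ is $H^0(f^*T)$. The Levi-Civita connection has no torsion, so its splitting into horizontal and vertical parts gives
\begin{equation}\label{eq:dtau}
d\tau(J)=\big(J(0),\ \nabla_zJ(0)\big),\qquad J\in H^0(f^*T).
\end{equation}
As $J$ runs over the sections vanishing at $0$, the vector $\nabla_zJ(0)$ runs over $T_0^+$. Hence, for general $f$ and $x=f(0)$, the tangent space of the fiber $Z_x$ at $f'(0)$ is $T_0^+$.

\begin{proposition}\label{prop:hol}
Let $M$ be projective and $g$ locally irreducible. Suppose that, for general $f\in H$, the space $V_f$ is nonzero and consists of parallel sections. Then $(M,g)$ is an irreducible compact Hermitian symmetric space of rank at least two.
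\end{proposition}

\begin{proof}
Let $f$ be general, $J\in H^0(f^*T)$ and $\xi\in V_f$. The holomorphic function $\xi(J)$ on $\PP^1$ is constant, and $\xi$ is parallel. So $\xi(\nabla_zJ)=0$, which means that $\nabla_zJ(0)\in T_0^+$. After subtracting from $J$ a section vanishing at $0$, we may assume that $\nabla_zJ(0)=0$. The value $J(0)$ is arbitrary, because $f$ is free. By \eqref{eq:dtau}, the horizontal distribution is tangent to $Z$ along a dense open subset.

Let $\mathcal X$ be the horizontal lift of a smooth real vector field on $M$. For every compactly supported form $\phi$ of degree $\dim_{\mathbb R}Z$ on the total space of $T$,
$$\int_Z\mathcal L_{\mathcal X}\phi=\int_Zd\,\iota_{\mathcal X}\phi+\int_Z\iota_{\mathcal X}d\phi=0.$$
The first integral vanishes because the current of integration over $Z$ is closed, and the second by tangency. So the flow of $\mathcal X$ preserves this current, and therefore its support. It follows that $Z$ is invariant under parallel transport.

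For general $x$, the cone $Z_x$ has dimension $n-\dim V_f$, which lies between $1$ and $n-1$. So the holonomy group is not transitive on the unit sphere. By the theorem of Berger and Simons \cite{Si}, $g$ is locally symmetric of rank at least two. Since $M$ contains a rational curve, its universal cover is of compact type. That cover has $\chi(\OO)=1$, so it equals $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (1), Lemma \ref{lem:curve}(1) gives $a_1+\dots+a_k\ge1$, so $a_j\ge1$ for $j\ge k$. The degree is therefore at least $2+1+(n-1-k)$.

In (2), let $f$ have degree at most $n-k$. Since $a_1+\dots+a_k\ge0$, the degree is at least $2$, so $k\le n-2$. Also $a_{k+1}\le0$, for otherwise the degree would be at least $2+(n-1-k)$. Hence $a_1=\dots=a_{k+1}=0$, so $f$ is free and $\dim V_f>k$. This applies to every member of the component $H$ containing $f$. Lemma \ref{lem:curve}(3) and Proposition \ref{prop:hol} now finish the proof.

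If $k=1$, every curve of degree at most $n$ has $a_1=0$, and the same argument applies.
\end{proof}

We will use three characterizations of Fano manifolds. If $i(M)\ge n+1$, then $M=\PP^n$ \cite{CMSB}. If $i(M)\ge n$, then $M$ is $\PP^n$ or $\QQ^n$ \cite{DH}. If $i(M)>\frac n2+1$, then $b_2=1$ \cite{W90}. The last one gives a splitting theorem.

\begin{corollary}\label{cor:b2}
A Fano manifold $M^n$ with an irreducible K\"ahler metric satisfying $Ric_k^\perp\ge0$ for some $k<n/2$ has $b_2=1$.
\end{corollary}

The example $\PP(T_{\PP^m})$, with $n=2m-1$ and $k=m$, shows that the range is sharp for odd $n$. We also obtain the classification of threefolds in \cite{NWZ} as the first case of a statement valid in all dimensions.

\begin{corollary}
A compact K\"ahler manifold $M^n$, $n\ge3$, with $Ric_2^\perp>0$ is biholomorphic to $\PP^n$ or $\QQ^n$.
\end{corollary}

\begin{proof}
We have $Ric^\perp>0$. So $M$ is projective \cite{NZ} and has positive scalar curvature, and $K_M$ is not nef. An extremal ray has length $l\ge n$ by Theorem \ref{thm:main}(1). Its locus $D$ and any nontrivial fiber $F$ of its contraction satisfy $\dim D+\dim F\ge n+l-1$ \cite{W91}. So the contraction maps $M$ onto a point or a curve. A curve is excluded by \cite[Corollary 1.7]{NWZ}. Hence $M$ is Fano with $i(M)\ge n$.
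\end{proof}

\section{The equality case}

In this section $M$ is as in Theorem \ref{thm:eq}, $\cK$ is the given family, and
$$p=i-2\ge1,\qquad k=n+1-i\ge1,\qquad Ric_k^\perp\ge0.$$
The metric is irreducible, since $M$ is simply connected and $b_2=1$.

We recall some facts from \cite{Ko,Hw01}. The family $\cK$ is compact, because its degree is minimal. Two general points of $M$ are joined by a chain of its members. A general member is \emph{standard}, meaning that
$$f^*T=\OO(2)\oplus\OO(1)^p\oplus\OO^k.$$
For general $x$, all members through $x$ are free, and those with a marked point at $x$ form a smooth projective variety $U_x$ of dimension $p$. The tangent direction map $U_x\dashrightarrow\cC_x$ is an immersion at standard curves. A free member that is not standard has $\dim V_f>k$, by comparison of degrees.

The cone $Z_x$ of Section 3 is the cone over $\cC_x$. We denote its tangent space at a general point $\alpha=f'(0)$ by $T_\alpha^+$.

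\begin{lemma}\label{lem:gauss}
The Gauss map of $\cC_x$ is generically finite for general $x$.
\end{lemma}

\begin{proof}
Suppose that its general fiber has dimension $m\ge1$. Then $m<p$, since no component is linear. We use the Cauchy subvarieties of Hwang and Mok \cite{HM}. They show that a general member of $\cK$ is the image of a general line under a finite morphism $\nu:\PP^{m+1}\to M$ with the following properties. It sends lines to members of $\cK$. For general $y$, the point $x=\nu(y)$ is general, and $d\nu$ identifies $\Pi=\PP(T_y\PP^{m+1})$ with the closure of a general fiber of the Gauss map of $\cC_x$.

We claim that the nonstandard lines through $y$ contain a hypersurface of $\Pi$. If not, there is a line $\Lambda\subset\Pi$ consisting of standard curves. The Gauss map of $U_x$ is a morphism near $\Lambda$, and its general fiber has trivial normal bundle. So $\deg T_{U_x}|_\Lambda=m+1$. On the other hand $T_{U_x}=\operatorname{Hom}(\OO(-1),T^+/\OO(-1))$ along $\Lambda$, with $T^+$ a constant space of dimension $p+1$. This gives degree $p+1$, a contradiction.

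Thus the nonstandard lines through a general $y$ sweep out a set containing a hypersurface $\Delta_y\subset\PP^{m+1}$ which is a cone with vertex $y$.

Fix one general $y$. The space $T^+$ at $y$ is the same for all general lines through $y$. Let $\xi$ be a covector annihilating it. The obstruction to extending $\xi$ to a section of $\nu^*\Omega$ along the lines through $y$ is a section of the vector bundle on $\Pi$ with fibers $H^1(f^*\Omega(-1))$. It vanishes generically, hence everywhere. The extensions are unique, and they form a section of $\nu^*\Omega$ on $\PP^{m+1}$. These sections restrict to all of $V_f$ on a general line.

By Lemma \ref{lem:curve}(3), $|\xi|$ is constant on every free nonstandard line. So it is constant on $\Delta_{y'}$ for each general $y'$. Any two of these hypersurfaces meet, and therefore $|\xi|$ is constant on $\PP^{m+1}$.

On a general line, the bundle spanned by $V_f$ is parallel by Lemma \ref{lem:curve}(2), and we have just shown that its Gram matrix is constant. So all elements of $V_f$ are parallel, and Proposition \ref{prop:hol} makes $M$ an irreducible Hermitian symmetric space of rank at least two. For such a space $\cC_x$ is smooth and nonlinear, so its Gauss map is finite \cite{Hw01}. This is a contradiction.
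\end{proof}

\begin{lemma}\label{lem:id}
After scaling $g$, the following hold for general $x$, general $\alpha\in Z_x$, and all $w\in T_x$ and $v\in T_\alpha^+$:
\begin{align}
R(\alpha,\overline w)\alpha&=2\langle\alpha,w\rangle\alpha,\label{eq:id1}\\
R(\alpha,\overline w)v&=\langle\alpha,w\rangle v+\langle v,w\rangle\alpha,\label{eq:id2}\\
Ric(\alpha,\overline w)&=i\,\langle\alpha,w\rangle.\label{eq:id3}
\end{align}
\end{lemma}

\begin{proof}
Let $f_t$ be a holomorphic deformation of a general member, with variation field $J$. Let $\xi_a$ be a basis of $V_{f_t}$ depending holomorphically on $t$. By Lemma \ref{lem:curve}(2),
$$\nabla_z\xi_a=\sum_bB_{ab}\xi_b,\qquad \tr B=0.$$
Applying $\nabla_{\overline t}$ gives $R(f',\overline J)\xi_a=-\sum_b(\partial_{\overline t}B_{ab})\xi_b$. The value $J(0)$ is arbitrary. By duality we conclude, for every $w$, that
\begin{equation}\label{eq:pres}
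R(\alpha,\overline w)\text{ preserves }T_\alpha^+\text{ and has trace zero on }T_x/T_\alpha^+.
\end{equation}

Fix $w$. The map $Q(a,b)=R(a,\overline w)b$ is symmetric and bilinear, since $g$ is K\"ahler. By \eqref{eq:pres}, the vector field $Q(\alpha,\alpha)$ is tangent to $Z_x$. Its derivative $2Q(\alpha,v)$ in any tangent direction $v$ is also tangent to $Z_x$. So $Q(\alpha,\alpha)$ lies in the kernel of the second fundamental form of $Z_x$. By Lemma \ref{lem:gauss}, this kernel is $\CC\alpha$.

Using the symmetry of $R$ in its two barred arguments, we get
\begin{equation}\label{eq:lambda}
R_{\alpha\overline w\alpha\overline{w'}}=2\lambda\langle\alpha,w\rangle\langle\alpha,w'\rangle .
\end{equation}
Here $2\lambda$ is an eigenvalue of the curvature operator on $S^2T_x$. It is therefore real, and locally constant as a function of $\alpha\in Z_x$. So, near a general point of $Z$, we may regard $\lambda$ as a smooth function of $x$.

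Extend $\alpha$ to a local holomorphic section of $Z$, and apply $\nabla_{\overline u}$ to \eqref{eq:lambda}. The second Bianchi identity gives
$$(\overline u\lambda)\langle\alpha,w\rangle=(\overline w\lambda)\langle\alpha,u\rangle .$$
So $\overline\partial\lambda$ is a multiple of $\langle\alpha,\cdot\rangle$. Since $p\ge1$, this holds for two independent vectors $\alpha$, and hence $d\lambda=0$. As $Z$ is irreducible, $\lambda$ is a constant.

Differentiating $R(\alpha,\overline w)\alpha=2\lambda\langle\alpha,w\rangle\alpha$ in the direction $v$ gives \eqref{eq:id2}, with a factor $\lambda$ on the right. So $R(\alpha,\overline w)$ has trace $(p+2)\lambda\langle\alpha,w\rangle$ on $T_\alpha^+$. By \eqref{eq:pres}, this trace equals $Ric(\alpha,\overline w)$. Integration over a member of $\cK$ shows that $\lambda>0$, and we scale $g$ so that $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
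Let $\rho$ be the Ricci form. By \eqref{eq:id3} and continuity, $\rho-i\,\omega$ restricts to zero on every member of $\cK$. Since $b_2=1$, it equals $\sqrt{-1}\partial\overline\partial F$ for some function $F$. This function is harmonic, hence constant, on each member. Chains of members join general points, so $F$ is constant and $Ric=i\,g$.

For a general member $f$, the normal component of $\nabla_zf'$ is a section of $N_f\otimes K_{\PP^1}^2$. Its $\overline\partial$-derivative is the normal component of $-R(f',\overline{f'})f'$, which vanishes by \eqref{eq:id1}. All summands of $N_f$ have degree at most one, so the section is zero.

Thus a general member is a totally geodesic isometric immersion of $\PP^1$ with its Fubini--Study metric, the curvature being given by \eqref{eq:id1}. Such immersions form a compact set. So every member of $\cK$ is of this form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
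The lines of $M$ in its minimal embedding cover $M$ and have degree $i$. Their variety $\cC_x$ is irreducible, and it is not linear since $M\ne\PP^n$ (see \cite{Hw01,LM}). So Theorem \ref{thm:eq} applies. K\"ahler--Einstein metrics are unique up to scaling and automorphisms \cite{BM}, and they satisfy the curvature condition by Theorem \ref{thm:C}.
\end{proof}

We need one more consequence in the next section.

\begin{lemma}\label{lem:smooth}
For general $x$, the tangent direction map $U_x\to\PP(T_x)$ is an embedding.
\end{lemma}

\begin{proof}
Let $\alpha\in Z_x$ be a general unit vector. By \eqref{eq:id2}, the Hermitian operator $R(\alpha,\overline\alpha)$ is the identity on the nonzero space $T_\alpha^+\cap\alpha^\perp$. It has trace zero on the $k$-dimensional orthogonal complement of $T^+_\alpha$.

Suppose that an eigenvalue on this complement exceeds $1$. Replacing its eigenvector by a unit vector of $T_\alpha^+\cap\alpha^\perp$ gives a negative value of $Ric_k^\perp$, which is impossible. So $R(\alpha,\overline\alpha)\le1$ on $\alpha^\perp$. By continuity this holds along every member of $\cK$.

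The members are totally geodesic with curvature $2$. Hence all summands of their normal bundles have degree at most one, and every free member is standard. So the map is an immersion. It is injective because a totally geodesic curve is determined by one tangent line.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}

Compact Hermitian symmetric spaces have nonnegative bisectional curvature, which gives one implication. Now let $M^n$ be Fano with $n\ge6$ and $Ric_2^\perp\ge0$.

Suppose first that $g$ is reducible. Take $X$ and $e_1$ tangent to one de Rham factor, and $e_2$ tangent to another. This shows that each factor has nonnegative orthogonal bisectional curvature. By Theorem \ref{thm:main}(2) with $k=1$ and by \cite{CMSB}, each factor is symmetric or biholomorphic to a projective space.

Suppose next that $g$ is irreducible. By Corollary \ref{cor:b2} we have $b_2=1$. By Theorem \ref{thm:main}, either $g$ is symmetric or $i(M)\ge n-1$. If $i(M)\ge n$, then $M$ is $\PP^n$ or $\QQ^n$. It remains to show that $g$ is symmetric when $i(M)=n-1$, which we assume from now on.

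\begin{lemma}\label{lem:free}
There is a free rational curve of degree $n-1$.
\end{lemma}

\begin{proof}
Suppose not. Every curve of degree $n-1$ then has $a_1<0$, and $a_1+a_2\ge0$ by Lemma \ref{lem:curve}. Comparing degrees gives
$$f^*T=\OO(2)\oplus\OO(1)^{n-2}\oplus\OO(-1).$$
Since $H^1(f^*T)=0$, a component of the space of these curves is a smooth projective variety. The evaluation map $e:U\to M$ of its universal family has constant rank $n-1$. The line bundle $\mathcal N=e^*T/\operatorname{im}(de)$ has degree $-1$ on the curves.

Let $F$ be a connected component of a fiber of $e$. It is smooth of dimension $n-2$. By the constant rank theorem, the hyperplane $\operatorname{im}(de)$ is constant along $F$. Let $S\to F$ be the pullback of the universal $\PP^1$-bundle. It has a section contracted by $e$, on which $\mathcal N$ and $e^*[\omega]$ are both trivial. Therefore
$$c_1(\mathcal N)=-c\,e^*[\omega]\quad\text{on }S,\qquad c>0.$$

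The sections of $f^*T$ vanishing at one point span a hyperplane at any other point. So $e:S\to M$ is generically an immersion, and $\int_Sc_1(\mathcal N)\wedge e^*\omega^{n-2}<0$.

Where $e|_S$ is an immersion, $\mathcal N$ is the normal bundle of a complex hypersurface. Give it the quotient metric, and let $\mathbf n$ be a unit normal. The trace of its curvature over the hypersurface is $Ric^\perp(\mathbf n)$ plus the squared norm of the second fundamental form. Since $Ric^\perp\ge0$, the integral is nonnegative. This is a contradiction.
\end{proof}

Let $\cK$ be the family of such a free curve. Then $\cC_x$ has dimension $n-3$ in $\PP^{n-1}$, so any two of its components meet. We use three facts about Fano manifolds with $b_2=1$.
\begin{itemize}
\item If the components of $\cC_x$ are linear of positive dimension, they are pairwise disjoint \cite{Hw07}.
\item $\cC_x$ is not a single proper linear subspace \cite[\S2]{Hw01}.
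\item If $\cC_x$ is smooth and irreducible of dimension greater than $(n-2)/2$, it spans $\PP(T_x)$ \cite[\S2]{Hw01}.
\end{itemize}
The components of $\cC_x$ are permuted transitively as $x$ varies, so the first two facts show that none is linear. Hence Section 4 applies with $k=2$. We normalize $g$ as there, so that $Ric=(n-1)g$. By Lemma \ref{lem:smooth}, $\cC_x$ is smooth, hence irreducible, and by the third fact it spans $\PP(T_x)$.

Let $I\subset S^2\Omega_x$ be the space of quadrics containing $\cC_x$. If $\dim I\ge2$, then $\cC_x$ lies in two irreducible quadrics, so it has degree three or four.

In degree three, $\cC_x$ is a smooth variety of minimal degree, of codimension two and dimension at least three. So it is the Segre variety $\PP^1\times\PP^2\subset\PP^5$. By Mok's recognition theorem \cite{Mok08}, a Fano manifold with $b_2=1$ and this variety of minimal rational tangents is the Grassmannian of $2$-planes in $\CC^5$. The Einstein metric $g$ is then symmetric by \cite{BM}.

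We may therefore assume that either $\dim I\le1$, or $\dim I=2$ and $\cC_x$ is the smooth complete intersection of the pencil $I$. In both cases we will show that $\nabla R=0$.

Define the tensor
$$E(a,b,\overline c,\overline d)=\langle a,c\rangle\langle b,d\rangle+\langle a,d\rangle\langle b,c\rangle-R_{a\overline cb\overline d}.$$
By \eqref{eq:id1} we have $E(\alpha,\alpha,\cdot,\cdot)=0$ for $\alpha\in Z_x$. As $E$ is Hermitian, it lies in $I\otimes\overline I$. On a Zariski open set, the spaces $I$ form a holomorphic bundle. Choose a local holomorphic frame $q_j$ and write $E=\sum_jp_j\otimes\overline q_j$, with $p_j$ smooth sections of $I$. For a $(1,0)$ vector $Y$,
$$\nabla_YE=\sum_jC_j(Y,\cdot,\cdot)\otimes\overline q_j,\qquad C_j(Y,a,b)=(\nabla_Yp_j)(a,b).$$
Each $C_j$ is a symmetric cubic form, by the second Bianchi identity. It suffices to prove that all $C_j$ vanish.

For a quadric $q$, put $\widehat q(c)=\sum_l\overline{q(c,e_l)}\,e_l$, where $e_l$ is a unitary basis. This conjugate linear map has the same rank as $q$. The Einstein equation and its derivative read
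\begin{equation}\label{eq:trace}
\sum_jp_j\big(a,\widehat q_j(c)\big)=2\langle a,c\rangle,\qquad\sum_jC_j\big(Y,a,\widehat q_j(c)\big)=0.
\end{equation}
The first equation shows that $I\ne0$. If $\dim I=1$, it shows that $\widehat q_1$ is invertible, and the second equation gives $C_1=0$.

Now let $\dim I=2$. Since $\cC_x$ is smooth, every nonzero member of the pencil has rank at least $n-1$. Indeed, a line of singular points of one member would meet the other members in a singular point of $\cC_x$.

\begin{lemma}\label{lem:L}
There is a $2\times2$ matrix $L$ of linear forms on $T_x$ such that
$$C_j(a,a,a)=\sum_mL_{jm}(a)\,q_m(a,a)\qquad\text{and}\qquad\det L\equiv0.$$
\end{lemma}

\begin{proof}
Let $f$ be a general member of $\cK$ and $\alpha=f'(0)$. By Lemma \ref{lem:curve}(2), the trivial rank two bundle $f^*T/T^+$ inherits a connection. In a constant frame it is $\partial_z+\beta$, with $\tr\beta=0$. For $J\in H^0(f^*T)$, the class $[J]$ in this quotient is constant, and $[\nabla_zJ]=\beta[J]$.

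Let $f_t$ be a deformation with variation field $J$. The curves are totally geodesic, so $\nabla_zf_t'=\kappa f_t'$ for some function $\kappa$. Differentiate in $t$. Since the curvature has no $(2,0)$ part, we obtain
$$\nabla_z\nabla_zJ=\kappa\nabla_zJ+(\partial_t\kappa)f'.$$
Modulo $T^+$ this says that $\partial_z\beta+\beta^2=\kappa\beta$. Taking traces gives $\tr\beta^2=0$. So $\beta$ has rank at most one.

Next differentiate $p_j(f_t',f_t')=0$ in $t$. The form $p_j(\alpha,\cdot)$ vanishes on $T_\alpha^+$, so for every $Y=J(0)$,
\begin{equation}\label{eq:Cbeta}
C_j(Y,\alpha,\alpha)=-2p_j(\alpha,\beta[Y]).
\end{equation}
Taking $Y=\alpha$ shows that $C_j$ vanishes on $\cC_x$. The ideal of $\cC_x$ is generated by $q_1$ and $q_2$, which gives the matrix $L$. Polarizing at $\alpha$ yields
$$3C_j(Y,\alpha,\alpha)=2\sum_mL_{jm}(\alpha)\,q_m(\alpha,Y).$$
The map $Y\mapsto(q_m(\alpha,Y))_m$ is onto $\CC^2$. The map $Y\mapsto(C_j(Y,\alpha,\alpha))_j$ has rank at most one, by \eqref{eq:Cbeta}. So $\det L$ vanishes on $\cC_x$, that is, $\det L\in I$. Its rank is at most $4<n-1$, and therefore it is zero.
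\end{proof}

The matrices in a linear space of singular $2\times2$ matrices either have their images in a common line or have a common nonzero kernel vector. We treat the two cases in turn.

In the first case, $C_j=c_j\Gamma$ with $(c_1,c_2)\ne0$, where $\Gamma$ is a cubic vanishing on $\cC_x$. Put $q'=\sum\overline c_jq_j\neq0$. By \eqref{eq:trace}, $\Gamma(Y,a,\cdot)$ vanishes on the image of $\widehat{q'}$, which has codimension at most one. So $\Gamma$ is a multiple of the cube of a linear form. As $\cC_x$ spans $\PP(T_x)$, we get $\Gamma=0$.

In the second case, $C_j(a,a,a)=\ell_j(a)q(a,a)$ for linear forms $\ell_j$ and a nonzero $q\in I$. Suppose that $(\ell_1(Y),\ell_2(Y))\ne0$ for some $Y$, and put $q'=\sum\overline{\ell_j(Y)}q_j\ne0$. Let $A$ be the space of vectors $a$ with
$$\ell_1(a)=\ell_2(a)=q(Y,a)=0 .$$
It has dimension at least $n-3\ge3$. For $a\in A$ we have $3C_j(Y,a,\cdot)=\ell_j(Y)q(a,\cdot)$. So \eqref{eq:trace} gives $q(a,\widehat{q'}(c))=0$ for all $c$. Both $q$ and $q'$ have corank at most one, so the solutions $a$ of this equation form a space of dimension at most two. This contradiction shows that $\ell_1=\ell_2=0$.

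In all cases $\nabla R=0$ on a dense open set, hence everywhere. Since $M$ is simply connected, $(M,g)$ is Hermitian symmetric. This completes the proof of Theorem \ref{thm:two}. \qed

\end{document}
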